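\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem*{remark}{Remark}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vn}{\boldsymbol{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title{Excursions away from regular points for general Markov processes:
extremeness and rectifiability}
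\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extreme components of It\^o's excursion measure are counted for an arbitrary
Hunt process. Outside a countable set of regular points there are either one or
two, and hitting probabilities decide which. The points with two components form
a countably rectifiable set for the Green distance, and the points with one form
a purely unrectifiable set. As a consequence, for a real Markov semimartingale
the excursion measure is extreme at almost every regular level where the Gaussian
part has no local time, and at almost no other.
\end{abstract}

\section{Introduction}

By a theorem of It\^o \cite{Ito}, a strong Markov process can be rebuilt from the
process killed at a regular point $x$ together with its {\em excursion measure}
$\vn_x$ and its rate of stagnation at $x$. It\^o also decomposed every excursion
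measure into extreme ones. Each extreme component is one way of leaving $x$. His
theorem puts no bound on the number of components, and does not say what causes a
process to have more than one.

We answer both questions for an arbitrary Hunt process, up to exceptional sets
which cannot be avoided. Our starting point is the paper of Yano \cite{Y} on
symmetric L\'evy processes.

Three kinds of behavior are known from examples:
\\ \quad (i)
For Brownian motion on the line, $\vn_x=\frac12\vn_x^++\frac12\vn_x^-$, where
$\vn_x^\pm$ are the excursion measures of the two reflected processes. There are
{\em two} components at every point, and changing their weights gives skew
Brownian motion.
\\ \quad (ii)
Walsh's Brownian motion \cite{Walsh} has {\em as many} components as rays, but
only at its center.
\\ \quad (iii)
For a symmetric L\'evy process with regular points and renormalized zero resolvent
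$h$, Yano \cite[Corollary 1.1]{Y} found only {\em one} component, provided that
$x/h(x)\to0$ as $x\to0$ and that the exponent is eventually monotone. The first
condition excludes a Gaussian part.

We show that these examples give the general picture. The situation (ii) can occur
only on a countable set, the situation (i) forces the state space to look like a
line, and everywhere else we are in the situation (iii).

\subsection*{Main theorems}

Let $\{(X_t),(P_z)\}$ be a Hunt process, in canonical form, on a Lusin metrizable
space $E$. The cemetery, if there is one, is regarded as a trap belonging to $E$.
No symmetry, irreducibility or reference measure is assumed. We fix an initial law
$\mu$, write $P[F]$ for integrals, and set
\[
T_x=\inf\{t>0:X_t=x\},\qquad \psi(z,x)=P_z[\e^{-T_x}],\qquad
\psi(\mu,x)=P_\mu[\e^{-T_x}].
\]
Let $\cR$ be the set of points $x$ satisfying the following conditions:
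\begin{quote}
{\bf (A0)} $x$ is regular for itself;\\
{\bf (A1)} $\psi(\mu,x)>0$;\\
{\bf (A2)} $P_\mu$-almost surely, the process spends zero time at $x$ and never
jumps from $x$.
\end{quote}
The condition {\bf (A2)} removes only countably many points (see Section
\ref{sec:exc}).

For $x\in\cR$, let $N(x)\in\{1,2,\dots,\infty\}$ be the supremum of the numbers of
disjoint sets of positive $\vn_x$-measure in the germ $\sigma$-field $\cF_{0+}$ of
the excursion space. We call $N(x)$ the {\em number of directions} at $x$. Thus
$N(x)=1$ means that the germ $\sigma$-field is trivial, which is equivalent to
extremeness of $\vn_x$. More generally, $N(x)=k<\infty$ means that $\vn_x$ is the
sum of $k$ mutually singular extreme excursion measures (see \cite[Theorem
7.1]{Ito} and the proof of \cite[Theorem 2.4]{Y}). We write
\[
\Sigma=\{x\in\cR:N(x)\ge2\}.
\]

\begin{theorem}[At most two directions]\label{thm:two}
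The set $\{x\in\cR:N(x)\ge3\}$ is countable.
\end{theorem}

To tell one direction from two, we equip $\cR$ with the {\em Green distance}
\[
\rho(x,y)=D(x,y)+D(y,x),\qquad D(x,y)=-\log\psi(x,y).
\]
It is a metric, with the value $\infty$ allowed. We say that $a$ is {\em
reachable} from $x$ if $\psi(x,a)>0$. For $a,b\in\cR$, the function
\[
f_{a,b}(x)=D(x,a)-D(x,b)=\log\frac{\psi(x,b)}{\psi(x,a)}
\]
is defined where both $a$ and $b$ are reachable, and is $1$-Lipschitz for $\rho$.
Set
\[
\slope(x)=\sup_{a,b}\ \limsup_{\substack{y\in\cR\setminus\{x\}\\ \rho(x,y)\to0}}
\frac{|f_{a,b}(x)-f_{a,b}(y)|}{\rho(x,y)}\in[0,1].
\]
Here $a,b\in\cR\setminus\{x\}$ run over the points reachable from $x$, and
$\slope(x)=0$ if $x$ is $\rho$-isolated.

\begin{theorem}[Criterion for extremeness]\label{thm:crit}
If $N(x)=1$, then $\slope(x)=0$. For all but countably many $x\in\cR$, we have
$\slope(x)\in\{0,1\}$ and
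\[
N(x)=1+\slope(x).
\]
\end{theorem}

Theorems \ref{thm:two} and \ref{thm:crit} are proved in Section \ref{sec:number}.

Let $\cH^1$ be the one-dimensional Hausdorff measure of $(\cR,\rho)$. A set $S$ is
{\em purely unrectifiable} if $\cH^1(\gamma(K))=0$ for every Lipschitz map $\gamma$
from a set $K\subset\bR$ into $S$. The next theorem identifies the partition of
$\cR$ given by It\^o's decomposition with the one given by geometric measure
theory.

\begin{theorem}[Rectifiability]\label{thm:rect}
{\rm (i)} Let $0<\eps<1$. Then $\Sigma$ is the union of a countable set and of
countably many sets $C$, on each of which some function $f_{a,b}$ is defined and
satisfies
\begin{equation}\label{eq:bilip}
(1-\eps)\rho(x,y)\le|f_{a,b}(x)-f_{a,b}(y)|\le\rho(x,y),\qquad x,y\in C.
\end{equation}
{\rm (ii)} The set $\cR\setminus\Sigma$ is purely unrectifiable.
\end{theorem}

Theorem \ref{thm:rect} is proved in Section \ref{sec:rect}.

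We turn to the role of the Gaussian part. For a real $P_\mu$-semimartingale $Y$,
let $Y^c$ be its continuous martingale part and $\Lambda^r_t(Y)$ a jointly
measurable version of its semimartingale local times. Thus
\begin{equation}\label{eq:occ}
\int_0^t\phi(Y_s)\,\dd\langle Y^c\rangle_s=\int_\bR\phi(r)\Lambda^r_t(Y)\,\dd r
\end{equation}
for Borel $\phi\ge0$. Set $\Gamma(Y)=\{r\in\bR:P_\mu(\Lambda^r_\infty(Y)>0)>0\}$.

\begin{theorem}\label{thm:image}
{\rm (i)} Let $f:E\to\bR$ be such that $Y=f(X)$ is a $P_\mu$-semimartingale. Then
$f(\Sigma)\setminus\Gamma(Y)$ is Lebesgue null.

{\rm (ii)} Let $X$ be $m$-symmetric and associated with a regular Dirichlet form
$\cE$ without strongly local part, and let $\mu\ll m$. Then $f(\Sigma)$ is Lebesgue
null for every quasi-continuous $f\in\Dom(\cE)$.

{\rm (iii)} Let $f$ map $E$ into a metric space. Suppose that $f(X)$ is
$P_\mu$-almost surely right-continuous and of finite $p$-variation on bounded
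intervals. Then $f(\Sigma)$ has Hausdorff dimension at most $p/2$.
\end{theorem}

On the line, the assertion (i) has a converse.

\begin{theorem}[Extremeness and the Gaussian part]\label{thm:line}
Let $E=\bR$ and let $X$ be a $P_\mu$-semimartingale. Then, for Lebesgue almost
every $x\in\cR$,
\[
N(x)=\begin{cases}2,&x\in\Gamma(X),\\ 1,&x\notin\Gamma(X).\end{cases}
\]
In the first case, the two components consist of the excursions which begin above
$x$ and of those which begin below $x$.
\end{theorem}

We record two consequences.

\begin{corollary}\label{cor:nomart}
If every continuous $P_\mu$-local martingale is constant, then $\cH^1(\Sigma)=0$,
and the whole space $(\cR,\rho)$ is purely unrectifiable.
\end{corollary}

\begin{corollary}\label{cor:levy}
Let $X$ be a real L\'evy process, not compound Poisson, for which the origin is
regular for itself. Then $N(0)=1$ if there is no Gaussian part, and $N(0)=2$
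otherwise. In the symmetric case without Gaussian part, almost every excursion
changes sign infinitely often in every initial interval.
\end{corollary}

Theorems \ref{thm:image} and \ref{thm:line} and the two corollaries are proved in
Section \ref{sec:gauss}.

The idea behind all these results is to compare two nearby points. Label each
excursion by its direction, and look at the excursions from $x$ and from $y$ which
straddle an exponential time. By separability, we can find $x\ne y$ for which the
two labels almost always agree. By the Markov property, the two labels are
independent once we know which point was visited last. So the label is almost a
function of that information, which takes only two values.

\begin{example}
For a symmetric L\'evy process with $1$-resolvent density $u_1$,
\[
\rho(x,y)=-2\log\frac{u_1(y-x)}{u_1(0)}\sim\frac{2h(y-x)}{u_1(0)}\qquad(y\to x)
\]
by \cite[Lemma 4.4]{Y}. Yano's condition $x/h(x)\to0$ thus says that smooth
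functions have zero slope for $\rho$. The condition $\slope(x)=0$ is its
counterpart for a general process.
\end{example}

\begin{example}
Let $1<\alpha\le\beta<2$. Let $J$ be any symmetric measurable kernel on $\bR^2$
which vanishes for $|x-y|>1$ and otherwise satisfies
\[
c|x-y|^{-1-\alpha}\le J(x,y)\le C|x-y|^{-1-\beta}.
\]
Let $\cE$ be the closure in $L^2(\dd x)$ of
$\iint(u(x)-u(y))^2J(x,y)\,\dd x\,\dd y$ on $C_c^\infty(\bR)$, and let $\mu$ be
equivalent to Lebesgue measure. By the Sobolev embedding all points have positive
capacity, and so they are regular. Apply Theorem \ref{thm:image}(ii) to functions
equal to the identity on large intervals. It shows that $\vn_x$ is extreme for
almost every $x$.
\end{example}

The paper is arranged as follows. Section \ref{sec:prel} collects facts about
excursions and hitting times. Section \ref{sec:key} contains the comparison of two
points. We count the directions in Section \ref{sec:number} and prove
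rectifiability in Section \ref{sec:rect}. Section \ref{sec:gauss} deals with the
Gaussian part, and ends with examples showing that exceptional sets are needed.

\subsection*{Remarks}

\begin{remark}
The closest earlier results concern L\'evy processes. Ikeda--Watanabe \cite{IW}
studied the path just before it hits a point, and Millar \cite{Millar} just after a
last exit. Yano \cite{Y} derived extremeness from the Feller property of the
process conditioned to avoid zero. That process was studied further by Pant\'{\i}
\cite{Panti} and by Takeda \cite{Takeda}, who describes its initial behavior under
additional assumptions. Corollary \ref{cor:levy} contains \cite[Corollaries 1.1 and
1.2]{Y}, but it is included as an illustration and we claim no priority for it. To
our knowledge, Theorems \ref{thm:two}--\ref{thm:line} are new. We make no assertion
about the Feller property.
\end{remark}

\begin{remark}
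Theorem \ref{thm:two} is a probabilistic relative of Moore's theorem that the plane
contains only countably many disjoint triods \cite{Moore}, and the use of
separability is borrowed from arguments of that kind. The idea of excluding three
directions by comparing two close processes with disjoint zero sets is due to
Tsirelson \cite{Tsi}, who worked in Brownian filtrations; see also \cite{BEKSY}. An
alternative between one and two directions {\em at infinity}, for recurrent
unimodular graphs, is found in \cite{BvE,vEH}.
\end{remark}

\begin{remark}
Theorem \ref{thm:rect}(i) resembles the two-phase theorem for harmonic measure of
Azzam--Mourgoglou--Tolsa--Volberg \cite{AMTV}, in which being approached from two
sides forces a boundary to be rectifiable. The quantity $D$ is a discounted form of
the Green distance of Blach\`ere--Brofferio \cite{BB}. The proof of Theorem
\ref{thm:rect}(ii) adapts a known argument which links locally flat functions to
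pure unrectifiability; see \cite{AGPP}.
\end{remark}

\section{Preliminary facts}\label{sec:prel}

\subsection{Excursions}\label{sec:exc}

The finite measure $P_\mu[\int_0^\infty\e^{-t}1_{\{X_t\in\cdot\}}\dd t]$ has
countably many atoms. The jumps of $X$ are exhausted by a sequence of stopping
times, and the law of the left limit at each of them has countably many atoms.
Hence {\bf (A2)} fails only on a countable set.

For $x\in\cR$, the properties in {\bf (A2)} also hold under $P_z$ for every
$z\in\cR$, by the strong Markov property. The set $\{t:X_t=x\}$ is then almost
surely closed and Lebesgue null, and every excursion $e$ from $x$ satisfies
$e(0)=x$.

On the space of excursions, $\zeta\in(0,\infty]$ is the lifetime, $\cF_t$ is
generated by the coordinates up to time $t$, and $\cF_{0+}=\bigcap_{t>0}\cF_t$. We
put $T_y=\infty$ if the excursion does not visit $y$. We normalize $\vn_x$ by
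$\vn_x[1-\e^{-\zeta}]=1$, and use two standard facts \cite[Chapter III]{Blu}.

First, let $g$ run over the starting times of the excursions $e_g$ from $x$. For
$F\ge0$, and for $z\in\cR$ or $z=\mu$,
\begin{equation}\label{eq:comp}
P_z\Big[\sum_g\e^{-g}F(e_g)\Big]=\psi(z,x)\,\vn_x[F].
\end{equation}
Second, $\vn_x$ has the strong Markov property at strictly positive stopping times,
with the transitions of $X$ killed at $T_x$.

The strong Markov property of $X$ gives $D(z,y)\le D(z,x)+D(x,y)$. On $\cR$, we have
$D(x,y)=0$ exactly when $x=y$. This shows that $\rho$ is a metric and that $f_{a,b}$
is $1$-Lipschitz.

\subsection{Excursions which hit a given point}

Fix $x\in\cR$. For $a\in\cR\setminus\{x\}$ reachable from $x$, set
\[
h_a(y)=P_y[\e^{-T_a};T_a<T_x],\qquad c_a=\vn_x[\e^{-T_a}],\qquad
Q^x_a=c_a^{-1}\e^{-T_a}\cdot\vn_x.
\]

\begin{lemma}\label{lem:hit}
For $y\in\cR\setminus\{x\}$,
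\begin{equation}\label{eq:hit}
h_a(y)=\frac{\psi(y,a)-\psi(y,x)\psi(x,a)}{1-\e^{-\rho(x,a)}},\qquad
c_a=\frac{\psi(x,a)}{1-\e^{-\rho(x,a)}}.
\end{equation}
In particular, $Q^x_a$ is a probability measure. For $A\in\cF_{0+}$, the function
$a\mapsto Q^x_a(A)$ is $\rho$-continuous.
\end{lemma}

\begin{proof}
With $\kappa=P_y[\e^{-T_x};T_x<T_a]$, we have
\[
\psi(y,a)=h_a(y)+\kappa\psi(x,a),\qquad \psi(y,x)=\kappa+h_a(y)\psi(a,x).
\]
Eliminating $\kappa$ gives the first formula. Under $P_x$, consider the first visit
to $a$ within each excursion which reaches $a$. Two consecutive such times are
separated by a passage from $a$ to $x$ and a passage from $x$ to $a$. Hence
\eqref{eq:comp} gives $c_a=\psi(x,a)\sum_{j\ge0}\e^{-j\rho(x,a)}$.

If $\rho(a,a')\to0$, then $c_{a'}\to c_a$ and $h_{a'}(a)\to1$ by \eqref{eq:hit}. The
Markov property at $T_a$ gives
$\vn_x[\e^{-T_{a'}};A]\ge\vn_x[\e^{-T_a};A]\,h_{a'}(a)$. Thus
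$\liminf Q^x_{a'}(A)\ge Q^x_a(A)$. The same holds for $A^c$, and continuity follows.
\end{proof}

\section{Key lemmas}\label{sec:key}

Let $\sigma$ be an independent exponential time of mean one, and let $\bP$ be the
joint law of $X$ under $P_\mu$ and $\sigma$.

Fix $k\ge1$ and put $\Sigma_k=\{x\in\cR:N(x)\ge k\}$. For each $x\in\Sigma_k$, choose
a partition $A^x_1,\dots,A^x_k$ of the excursion space into sets of $\cF_{0+}$ of
positive $\vn_x$-measure. No measurability in $x$ is required.

On $\{T_x\le\sigma\}$, let $G^x$ be the last visit to $x$ before $\sigma$, and put
$\lambda^x=i$ if the excursion from $x$ straddling $\sigma$ belongs to $A^x_i$. On
$\{T_x>\sigma\}$, put $\lambda^x=0$. By \eqref{eq:comp},
\[
p(x):=\min_{1\le i\le k}\bP(\lambda^x=i)
=\psi(\mu,x)\min_{1\le i\le k}\vn_x[1-\e^{-\zeta};A^x_i]>0.
\]

\subsection{Separability}

Let $W^x=(T_x,G^x,\lambda^x)$ on $\{T_x\le\sigma\}$, and $W^x=\dagger$ otherwise. We
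give the triples the $\ell^1$-distance truncated at $1$, and place $\dagger$ at
distance $1$ from all of them. Define
\[
d(x,y)=\bP[\dist(W^x,W^y)],\qquad x,y\in\Sigma_k.
\]
Note that $\bP(\lambda^x\ne\lambda^y)\le d(x,y)$.

\begin{lemma}\label{lem:sep}
The space $(\Sigma_k,d)$ is a separable metric space. For fixed $x$, if
$d(x,y)\to0$, then $\rho(x,y)\to0$. In particular, $(\cR,\rho)$ is separable.
\end{lemma}

\begin{proof}
The underlying $\sigma$-field is countably generated modulo $\bP$. So the random
variables with values in a separable metric space form a separable space for
convergence in probability. This gives the separability of $d$.

Let $\xi=(G^x-T_x)\wedge1$ on $\{T_x\le\sigma\}$, and $\xi=1$ otherwise. Since $x$ is
regular, $\xi>0$ almost surely. Consider the events
\[
\{T_x\le\sigma,\ y\text{ is not visited in }[T_x,\sigma]\},\qquad
\{T_y\le\sigma,\ x\text{ is not visited in }[T_y,\sigma]\}.
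\]
Their probabilities are $\psi(\mu,x)(1-\psi(x,y))$ and $\psi(\mu,y)(1-\psi(y,x))$. On
both we have $\dist(W^x,W^y)\ge\xi$. For the first, this is because $W^y=\dagger$ or
$G^y\le T_x$. For the second, it is because $W^x=\dagger$ or $T_y\ge G^x$.

Hence both probabilities tend to zero as $d(x,y)\to0$. Since
$|\psi(\mu,y)-\psi(\mu,x)|\le d(x,y)$ and $\psi(\mu,x)>0$, we get $\rho(x,y)\to0$. This
also shows that $d(x,y)=0$ only for $x=y$. The last assertion is the case $k=1$.
\end{proof}

\subsection{Comparison of two points}

For distinct $x,y\in\Sigma_k$, define
\[
B(x,y)=\{T_x\le\sigma,\ y\text{ is visited in }(G^x,\sigma]\}.
\]
The visiting sets of $x$ and $y$ are closed and disjoint. So, up to null sets,
$B(x,y)$ and $B(y,x)$ partition the event $\{\lambda^x\ne0,\lambda^y\ne0\}$.

\begin{lemma}\label{lem:pair}
Let $\delta=\bP(\lambda^x\ne\lambda^y)$.

{\rm (i)} If $\bP(B(x,y))>0$, then $\lambda^x$ and $\lambda^y$ are independent given
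$B(x,y)$, and $\bP(\lambda^x=i\mid B(x,y))=Q^x_y(A^x_i)$.

{\rm (ii)} There exist $i,j\in\{1,\dots,k\}$ such that
\begin{equation}\label{eq:pair}
\bP(B(x,y),\lambda^x\ne i)+\bP(B(y,x),\lambda^x\ne j)
+\bP(\lambda^x\ne0,\lambda^y=0)\le\delta.
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $S_0=T_x$. Let $S_{2n+1}$ be the first visit to $y$ after $S_{2n}$, and
$S_{2n+2}$ the first visit to $x$ after $S_{2n+1}$. As the paths are c\`adl\`ag,
$S_n\to\infty$. Thus $B(x,y)$ is the disjoint union of the events
$\{S_{2n+1}\le\sigma<S_{2n+2}\}$.

On the $n$-th event, $\lambda^x$ equals the label $l_n$ of the excursion from $x$
straddling $S_{2n+1}$. That excursion began strictly before $S_{2n+1}$, and its
label depends only on its germ. So $l_n$ is determined by the path up to
$S_{2n+1}$. On the other hand, $\lambda^y$ is determined by the path after
$S_{2n+1}$ and by $\sigma-S_{2n+1}$. The strong Markov property gives
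\[
\bP(B(x,y),\lambda^x=i,\lambda^y=j)
=\Big(\sum_nP_\mu[\e^{-S_{2n+1}};l_n=i]\Big)\,\bP_y(\sigma<T_x,\lambda^y=j),
\]
where $\bP_y$ is defined like $\bP$, with starting point $y$. This proves
independence. By \eqref{eq:comp}, the sum in parentheses equals
$\psi(\mu,x)\vn_x[\e^{-T_y};A^x_i]$, which identifies the conditional law.

(ii) Let $B$ be either $B(x,y)$ or $B(y,x)$, and let $i$ maximize
$\bP(B,\lambda^x=i)$. Conditional independence gives
$\bP(B,\lambda^x=\lambda^y)\le\bP(B,\lambda^x=i)$. Hence
\[
\bP(B,\lambda^x\ne i)\le\bP(B,\lambda^x\ne\lambda^y).
\]
We add these two inequalities. Since the event $\{\lambda^x\ne0,\lambda^y=0\}$ is a
third, disjoint part of $\{\lambda^x\ne\lambda^y\}$, we obtain \eqref{eq:pair}.
\end{proof}

When there are two labels, every point close to $x$ lies on a definite side of $x$.

\begin{lemma}\label{lem:side}
Let $k=2$, $x,y\in\Sigma$ and $0<d(x,y)<p(x)/5$. Then each of $x,y$ is reachable from
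the other, and there is $s=s(x,y)\in\{1,2\}$ such that
\begin{gather}
\bP\big(B(x,y)\,\triangle\,\{\lambda^x=s\}\big)\le d(x,y),\label{eq:side1}\\
Q^x_y(A^x_s)\ge1-\frac{2d(x,y)}{p(x)}>\frac12,\qquad
Q^y_x(A^y_{3-s})>\frac12.\label{eq:side2}
\end{gather}
\end{lemma}

\begin{proof}
Take $i,j$ as in \eqref{eq:pair}, and write $p=p(x)$. If $i=j$, then
$\bP(\lambda^x=3-i)\le\delta<p$, which is impossible. So $j=3-i$, and we put $s=i$.

The set $B(x,y)\,\triangle\,\{\lambda^x=s\}$ is contained in the union of the three
events in \eqref{eq:pair}, and so is $B(y,x)\,\triangle\,\{\lambda^x=3-s\}$. This
gives \eqref{eq:side1}. It also shows that $B(x,y)$ and $B(y,x)$ have probability at
least $p-\delta>0$, which gives reachability. Moreover,
\[
\bP(B(x,y),\lambda^x\ne s)\le\delta,\qquad \bP(B(y,x),\lambda^y\ne3-s)\le2\delta.
\]
Since $\delta\le d(x,y)<p/5$, Lemma \ref{lem:pair}(i) yields \eqref{eq:side2}.
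\end{proof}

\subsection{Difference quotients}

\begin{lemma}\label{lem:quot}
Let $x\in\cR$, and let $a,b\in\cR\setminus\{x\}$ be reachable from $x$. Then, with $y$
running over $\cR\setminus\{x\}$,
\[
\lim_{t\to0+}\ \limsup_{\rho(x,y)\to0}
\left|\frac{f_{a,b}(x)-f_{a,b}(y)}{\rho(x,y)}
-\big\{Q^x_a(T_y\le t)-Q^x_b(T_y\le t)\big\}\right|=0.
\]
\end{lemma}

\begin{proof}
Write $\rho=\rho(x,y)$ and $\pi_a(y)=c_yh_a(y)/c_a$. By \eqref{eq:hit},
\[
\pi_a(y)=c_y\big(\e^{u_a}-\psi(y,x)\big),\qquad u_a=D(x,a)-D(y,a).
\]
Here $|u_a|\le\rho$ and $c_y=(1+O(\rho))/\rho$. Since
$u_a-u_b=f_{a,b}(x)-f_{a,b}(y)$, we obtain
\begin{equation}\label{eq:pi}
\pi_a(y)-\pi_b(y)=\frac{f_{a,b}(x)-f_{a,b}(y)}{\rho}+O(\rho).
\end{equation}

By the Markov property, $c_yh_a(y)=\vn_x[\e^{-T'}]$, where $T'$ is the first visit to
$a$ after $T_y$. The set $\{t<T_y<\infty\}$ contributes at most
$\vn_x(\zeta>t)h_a(y)$ to this integral. On $\{T_y\le t\}$ we have $T'=T_a$ unless
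$T_a\le t$. Therefore
\[
|\pi_a(y)-Q^x_a(T_y\le t)|\le
c_a^{-1}\big\{\vn_x(\zeta>t)\,h_a(y)+\vn_x(T_a\le t)\big\}.
\]
We have $\vn_x(\zeta>t)<\infty$, and $h_a(y)\to0$ as $\rho\to0$ by \eqref{eq:hit}.
Also $\vn_x(T_a\le t)\le\e^tc_a<\infty$. This quantity tends to zero as $t\to0+$,
because excursions start at $x$ and hence $T_a>0$. The same estimates hold for $b$,
and \eqref{eq:pi} concludes the proof.
\end{proof}

\section{The number of directions}\label{sec:number}

\subsection{At most two directions}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Take $k=3$. For distinct $x,y\in\Sigma_3$, the inequality \eqref{eq:pair} gives
$\bP(\lambda^x\notin\{0,i,j\})\le d(x,y)$. One of the three labels differs from both
$i$ and $j$, so $d(x,y)\ge p(x)>0$. Every point of the separable metric space
$(\Sigma_3,d)$ is therefore isolated, and $\Sigma_3$ is countable.
\end{proof}

\subsection{The slope at a point with two directions}

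From now on $k=2$, and $\cR_0$ is a fixed countable $\rho$-dense subset of $\cR$.

\begin{proposition}\label{prop:slope}
All but countably many $x\in\Sigma$ have the following property. The point $x$ is
not $d$-isolated, and for every $\eps>0$ there are $a,b\in\cR_0\setminus\{x\}$,
reachable from $x$, such that
\begin{equation}\label{eq:limit}
\lim_{\substack{y\in\Sigma\setminus\{x\}\\ d(x,y)\to0}}
\frac{|f_{a,b}(x)-f_{a,b}(y)|}{\rho(x,y)}>1-\eps.
\end{equation}
\end{proposition}

\begin{proof}
{\em Step 1: existence of the limit.}
Fix $x\in\Sigma$, not $d$-isolated, and $a,b\in\cR\setminus\{x\}$ reachable from $x$.
Write $s=s(x,y)$ and $A_s=A^x_s$. By \eqref{eq:comp}, the inequality
\eqref{eq:side1} reads
\[
\psi(\mu,x)\,\vn_x\Big[\int_0^\zeta\e^{-r}\,
|1_{\{T_y\le r\}}-1_{A_s}|\,\dd r\Big]\le d(x,y).
\]
Fix $t>0$ and consider an excursion with $\zeta>2t$. If it lies in
$A_s\cap\{T_y>t\}$, the inner integral is at least $1-\e^{-t}$. If it lies in
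$A_s^c\cap\{T_y\le t\}$, the inner integral is at least $\e^{-t}-\e^{-2t}$. Hence
\[
\vn_x\big((\{T_y\le t\}\,\triangle\,A_s)\cap\{\zeta>2t\}\big)\to0
\qquad\text{as }d(x,y)\to0.
\]
Since $Q^x_a\le c_a^{-1}\vn_x$, it follows that
\[
\limsup_{d(x,y)\to0}|Q^x_a(T_y\le t)-Q^x_a(A_s)|\le Q^x_a(\zeta\le2t).
\]
The right side tends to zero as $t\to0+$, and the same holds for $b$. The number
$|Q^x_a(A_s)-Q^x_b(A_s)|$ does not depend on $s$, because $A_1$ and $A_2$ are
complementary. By Lemmas \ref{lem:sep} and \ref{lem:quot}, the limit in
\eqref{eq:limit} exists and equals
\begin{equation}\label{eq:value}
|Q^x_a(A^x_1)-Q^x_b(A^x_1)|.
\end{equation}

{\em Step 2: approach from both sides.}
For $i\in\{1,2\}$ and $m\ge1$, let $Z_{i,m}$ be the set of $x\in\Sigma$ such that
$p(x)>5/m$ and
\[
Q^x_y(A^x_i)\le\tfrac12\quad\text{for all }y\in\Sigma\text{ with }0<d(x,y)<1/m.
\]
Suppose that $x,y\in Z_{i,m}$ and $0<d(x,y)<1/m$. By \eqref{eq:side2}, the equality
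$s(x,y)=i$ contradicts $x\in Z_{i,m}$, while $s(x,y)=3-i$ contradicts $y\in Z_{i,m}$.
So $Z_{i,m}$ is $1/m$-separated, and hence countable.

{\em Step 3: choice of $a$ and $b$.}
Let $x\in\Sigma$ belong to none of the sets $Z_{i,m}$. Then there are
$a,b\in\Sigma\setminus\{x\}$, arbitrarily $d$-close to $x$, with $s(x,a)=1$ and
$s(x,b)=2$. By \eqref{eq:side2}, we can make \eqref{eq:value} larger than $1-\eps$.
By the continuity in Lemma \ref{lem:hit}, this remains true when $a$ and $b$ are
replaced by sufficiently $\rho$-close points of $\cR_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Suppose that $N(x)=1$, and let $a,b$ be as in the definition of the slope. The
probability measures $Q^x_a$ and $Q^x_b$ are absolutely continuous with respect to
$\vn_x$, so they agree on $\cF_{0+}$. Put $Q=(Q^x_a+Q^x_b)/2$ and
$Z=\dd(Q^x_a-Q^x_b)/\dd Q$. The backward martingale convergence theorem gives
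\[
\sup_{A\in\cF_t}|Q^x_a(A)-Q^x_b(A)|\le Q\big[\,|Q[Z\mid\cF_t]|\,\big]\to0
\qquad(t\to0+).
\]
The event $\{T_y\le t\}$ belongs to the universal completion of $\cF_t$, whatever $y$
is. Lemma \ref{lem:quot} therefore shows that $\slope(x)=0$.

At all but countably many $x\in\Sigma$, we have $N(x)=2$ by Theorem \ref{thm:two}, and
$\slope(x)=1$ by Proposition \ref{prop:slope} and Lemma \ref{lem:sep}.
\end{proof}

\section{Rectifiability}\label{sec:rect}

\begin{proof}[Proof of Theorem \ref{thm:rect}]
(i) For $a,b\in\cR_0$ and $m\ge1$, let $C_{a,b,m}$ be the set of $x\in\Sigma$ from which
$a$ and $b$ are reachable, and such that
\[
\rho(x,y)<\infty\quad\text{and}\quad
|f_{a,b}(x)-f_{a,b}(y)|\ge(1-\eps)\rho(x,y)
\]
for all $y\in\Sigma$ with $d(x,y)<1/m$. By Proposition \ref{prop:slope} and Lemma
\ref{lem:sep}, these countably many sets cover all but countably many points of
$\Sigma$. By separability, each of them is a countable union of sets of
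$d$-diameter less than $1/m$. On such a set \eqref{eq:bilip} holds.

(ii) Let $K\subset\bR$, and let $\gamma:K\to\cR\setminus\Sigma$ be $L$-Lipschitz. Choose
a countable dense subset $\{a_j\}$ of $\gamma(K)$. Each function
$t\mapsto D(\gamma(t),a_j)$ is $L$-Lipschitz on $K$. Extend it to an $L$-Lipschitz
function $\phi_j$ on $\bR$. Let $\widetilde K$ be the Borel set on which all the
$\phi_j$ are differentiable and have the same derivative.

We claim that $K\setminus\widetilde K$ is null. Fix $j,l$ and a point $t\in K$ at which
$\phi_j$ and $\phi_l$ are differentiable. On $K$ we have
$\phi_j-\phi_l=f_{a_j,a_l}\circ\gamma$. If $\gamma(t)\notin\{a_j,a_l\}$ and $t$ is not
isolated in $K$, then $\phi_j'(t)=\phi_l'(t)$, because $\slope(\gamma(t))=0$ by Theorem
\ref{thm:crit}. If $t$ is a non-isolated point of $\gamma^{-1}(a_j)$ or of
$\gamma^{-1}(a_l)$, the same equality holds, because $\phi_j-\phi_l$ is constant on that
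set. A subset of $\bR$ has only countably many isolated points, so the claim follows.

Now let $s<t$ belong to $K$. Letting $a_j\to\gamma(t)$ and $a_l\to\gamma(s)$, we see that
\[
\rho(\gamma(s),\gamma(t))=\sup_{j,l}\big\{(\phi_j-\phi_l)(s)-(\phi_j-\phi_l)(t)\big\}
\le2L\,\big|[s,t]\setminus\widetilde K\big|,
\]
where $|\cdot|$ is Lebesgue measure. Given $\eta>0$, choose an open set $U\supset K$ with
$|U\setminus\widetilde K|<\eta$. The sets $\gamma(K\cap I)$, where $I$ runs over the
components of $U$, cover $\gamma(K)$. Their diameters add up to at most $2L\eta$. Hence
$\cH^1(\gamma(K))=0$.
\end{proof}

\section{The Gaussian part}\label{sec:gauss}

\subsection{Counting the passages}

Call $C\subset\Sigma$ a {\em strand} if $\inf_C\psi(\mu,\cdot)>0$ and every finite subset
of $C$ can be listed as $x_1,\dots,x_n$ in such a way that
\begin{equation}\label{eq:strand}
\sum_{i=1}^{n-1}\rho(x_i,x_{i+1})\le1.
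\end{equation}
The set $\Sigma$ is a countable union of strands. Indeed, take the sets of Theorem
\ref{thm:rect}(i) with $\eps=1/2$. Cut them so that $\psi(\mu,\cdot)$ is bounded below
and $f_{a,b}$ oscillates by at most $1/2$, and list the points in increasing order of
$f_{a,b}$.

For a finite set $S\subset\cR$, define
\[
\vartheta_0=\inf\{t\ge0:X_t\in S\},\qquad
\vartheta_{j+1}=\inf\{t>\vartheta_j:X_t\in S\setminus\{X_{\vartheta_j}\}\}.
\]
Let $V_S=\#\{j\ge0:\vartheta_{j+1}\le\sigma\}$ be the number of passages between distinct
points of $S$ before $\sigma$. A process on a strand makes as many passages as a
Brownian motion does.

\begin{lemma}\label{lem:count}
For each strand $C$ there is $c>0$ such that
\[
\bP(V_S\ge cn^2)\ge c
\]
for every set $S\subset C$ of $n\ge2$ points.
\end{lemma}

\begin{proof}
List $S$ as in \eqref{eq:strand} and put $m=n-1$. Call $i$ good if
$\rho(x_i,x_{i+1})\le2/m$. There are at least $m/2$ good indices. For good $i$, let $H_i$
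be the event that, before $\sigma$, the process hits $x_i$ and then makes $m$ round trips
to $x_{i+1}$ and back. Then
\[
\bP(H_i)=\psi(\mu,x_i)\e^{-m\rho(x_i,x_{i+1})}\ge\e^{-2}\inf_C\psi(\mu,\cdot)=:2c_1.
\]
The proportion of good indices for which $H_i$ occurs has mean at least $2c_1$. So it is
at least $c_1$ with probability at least $c_1$. Each round trip from $x_i$ contains a
passage which starts at $x_i$. On this event, therefore,
$V_S\ge c_1m^2/2\ge c_1n^2/8$.
\end{proof}

We shall also use the following elementary fact. A subset of $\bR$ of outer measure at
least $w>0$ contains, for each $\eps>0$, at least $w/(4\eps)$ points at mutual distance
at least $2\eps$.

\subsection{Images of the set $\Sigma$}

\begin{proof}[Proof of Theorem \ref{thm:image}]
(i) Suppose that the assertion fails. Then there are a strand $C$ and a compact set
$K\subset\bR\setminus\Gamma(Y)$ such that $f(C)\cap K$ has outer measure $w>0$. For small
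$\eps$, choose a finite set $S\subset C$ of at least $w/(4\eps)$ points whose images lie
in $K$ and are $2\eps$-separated. By Lemma \ref{lem:count}, $\eps^2V_S$ does not tend to
zero in probability as $\eps\to0$. We shall show that it does.

Let
\[
\tau_j=\inf\{t>\vartheta_j:|Y_t-Y_{\vartheta_j}|\ge\eps\}\le\vartheta_{j+1}.
\]
For $\delta>0$, write $Y=Y_0+Y^c+M^\delta+B^\delta$. Here $M^\delta$ is the compensated sum
of the jumps of size at most $\delta$, and $B^\delta$ has finite variation
\cite[Theorem II.2.34]{JS}. For each $T<\infty$ we have
$\langle M^\delta\rangle_T\to0$ almost surely as $\delta\to0$. Put $M=Y^c+M^\delta$ and
\[
Z_t=\sum_j(M_{\tau_j\wedge t}-M_{\vartheta_j\wedge t})^2.
\]
Over each completed interval $[\vartheta_j,\tau_j]$, either $M$ or $B^\delta$ changes by
at least $\eps/2$. Hence, on $\{\sigma\le T\}$,
\begin{equation}\label{eq:upper}
\eps^2V_S\le2\eps\int_0^T|\dd B^\delta_s|+4Z_T.
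\end{equation}

The intervals $(\vartheta_j,\tau_j]$ are disjoint, and $\dist(Y_s,K)\le\eps$ in their
interiors. So the mean of $Z$ at any bounded stopping time is at most that of the
predictable increasing process
\[
I_t=\int_0^t1_{\{\dist(Y_s,K)\le\eps\}}\,\dd\langle Y^c\rangle_s
+\langle M^\delta\rangle_t.
\]
Lenglart's inequality \cite[Lemma I.3.30]{JS} gives
\[
\bP(Z_T\ge\eta)\le\beta/\eta+\bP(I_T\ge\beta),\qquad\eta,\beta>0.
\]
As $\eps\to0$, the first term of $I_T$ decreases to $\int_K\Lambda^r_T(Y)\,\dd r$ by
\eqref{eq:occ}. This integral vanishes almost surely, since $K\cap\Gamma(Y)=\emptyset$. In
\eqref{eq:upper}, we now let $\eps\to0$, $\delta\to0$, $\beta\to0$ and $T\to\infty$, in
this order. We obtain $\eps^2V_S\to0$ in probability, a contradiction.

(ii) We use the following facts from \cite[Sections 2.2, 4.2 and 4.5]{FOT}. As
$\mu\ll m$, each $x\in\cR$ has positive capacity. The function
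$k_x=\psi(\cdot,x)/\Cp(\{x\})$ is quasi-continuous, belongs to $\Dom(\cE)$, and satisfies
$\cE_1(k_x,u)=u(x)$ for every quasi-continuous $u\in\Dom(\cE)$. For such $u$,
\[
\cE(u,u)=\iint(u(x)-u(y))^2J(\dd x,\dd y)+\int u^2\,\dd\nu,
\]
where $J$ is the jumping measure and $\nu$ the killing measure. It follows that
\[
\cE_1(k_x-k_y,k_x-k_y)=\frac{1-\psi(y,x)}{\Cp(\{x\})}+\frac{1-\psi(x,y)}{\Cp(\{y\})}.
\]
If both capacities are at least $c$, the Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:res}
(u(x)-u(y))^2\le c^{-1}\rho(x,y)\,\cE_1(u,u).
\end{equation}

Suppose that $f(\Sigma)$ is not null. Then there are $c>0$ and a strand $C$, on which
$\Cp(\{x\})\ge c$ and $|f(x)|\ge c$, such that $f(C)$ has outer measure at least $w>0$.
For small $\eps<c/2$, choose $n\ge w/(4\eps)$ points of $C$ with $2\eps$-separated images,
and list them as in \eqref{eq:strand}. The functions
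\[
u_i=(1-|f-f(x_i)|/\eps)^+
\]
belong to $\Dom(\cE)$, and $u_i(x_i)-u_i(x_{i+1})=1$. By \eqref{eq:res} and
\eqref{eq:strand},
\[
\sum_i\cE_1(u_i,u_i)\ge c\sum_{i=1}^{n-1}\frac1{\rho(x_i,x_{i+1})}\ge c(n-1)^2.
\]
On the other hand, the sets $\{u_i>0\}$ are disjoint and contained in $\{|f|\ge c/2\}$.
Hence
\[
\eps^2\sum_i\cE_1(u_i,u_i)\le2\iint\min\{\eps^2,(f(x)-f(y))^2\}\,J(\dd x,\dd y)
+\eps^2(m+\nu)(|f|\ge c/2).
\]
The right side tends to zero as $\eps\to0$, by dominated convergence. Thus
$\eps n\to0$, a contradiction.

(iii) Let $C$ be a strand, with $c$ as in Lemma \ref{lem:count}. Let $v$ be the supremum
of $\sum_i\dist(f(X_{t_i}),f(X_{t_{i+1}}))^p$ over the partitions of $[0,\sigma]$. Choose
$v_0$ with $\bP(v>v_0)<c$. If $S\subset C$ has $n\ge2$ points with $\eps$-separated images,
then $v\ge\eps^pV_S$. Lemma \ref{lem:count} forces $cn^2\eps^p\le v_0$. So $f(C)$ has upper
box dimension at most $p/2$, and $\Sigma$ is a countable union of strands.
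\end{proof}

\subsection{Semimartingales on the line}

Let $A^x_+$ and $A^x_-$ be the sets of excursions which stay above $x$ and below $x$,
respectively, on some interval $(0,t)$. They are disjoint germ events.

\begin{lemma}\label{lem:tanaka}
Let $X$ be a real $P_\mu$-semimartingale and let $x\in\cR$. If $\vn_x(A^x_+)=0$, then
$\Lambda^x_\infty(X)=0$ almost surely.
\end{lemma}

\begin{proof}
Tanaka's formula \cite[Theorem IV.68]{Protter} reads
\begin{align}
(X_t-x)^+={}&(X_0-x)^++\int_{0+}^t1_{\{X_{s-}>x\}}\dd X_s+\tfrac12\Lambda^x_t(X)\notag\\
&+\sum_{0<s\le t}\big\{1_{\{X_{s-}\le x\}}(X_s-x)^+
+1_{\{X_{s-}>x\}}(X_s-x)^-\big\},\label{eq:tanaka}
\end{align}
and the sum is finite. Enumerate by stopping times $U_j$ with disjoint graphs the times
$s>0$ at which $X_{s-}\le x<X_s$, together with the time $0$ if $X_0>x$. Put
$U_j'=\inf\{s>U_j:X_s\le x\}$. By {\bf (A2)}, we have $X_{s-}>x$ on $(U_j,U_j')$. In
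particular, the intervals $(U_j,U_j']$ are disjoint.

We claim that every $t>0$ with $X_{t-}>x$ lies in one of these intervals. This is clear
if $X>x$ on $[0,t)$. Otherwise let $g=\sup\{s<t:X_s\le x\}$, so that $g<t$. If $X_g\le x$,
then $X_g=x$ by right-continuity, and an excursion in $A^x_+$ starts at $g$. By
\eqref{eq:comp}, this almost surely never happens. So $X_{g-}\le x<X_g$. Thus $g=U_j$ for
some $j$, and $t\in(U_j,U_j']$.

The predictable set $(U_j,U_j']\cap\{X_-\le x\}$ contains at most the time $U_j'$. When it
does, $X$ is continuous there by {\bf (A2)}, so this set contributes nothing to a
stochastic integral. Dominated convergence for stochastic integrals now gives
\begin{align*}
\int_{0+}^t1_{\{X_{s-}>x\}}\dd X_s&=\sum_j(X_{U_j'\wedge t}-X_{U_j\wedge t})\\
&=(X_t-x)^+-\sum_{U_j\le t}(X_{U_j}-x)-\sum_{U_j'\le t}(X_{U_j'}-x)^-.
\end{align*}
The last two sums add up to $(X_0-x)^+$ plus the sum in \eqref{eq:tanaka}. Hence
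$\Lambda^x_t(X)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
By Theorem \ref{thm:image}(i), we have $N(x)=1$ for almost every
$x\in\cR\setminus\Gamma(X)$. By \eqref{eq:occ}, for almost every $x$ we have
$\Lambda^{-x}_\infty(-X)=\Lambda^x_\infty(X)$ almost surely. Apply Lemma \ref{lem:tanaka}
to $X$ and to $-X$. It shows that both $A^x_+$ and $A^x_-$ have positive measure for almost
every $x\in\cR\cap\Gamma(X)$. By Theorem \ref{thm:two}, outside a countable set of such $x$
we have $N(x)=2$, and these two events are the atoms of $\cF_{0+}$.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:nomart}]
Let $C$ be one of the sets in Theorem \ref{thm:rect}(i), with $\eps=1/2$. After a further
countable decomposition, we may assume that $\psi(\cdot,a)$ and $\psi(\cdot,b)$ are at
least $\eta>0$ on $C$. Then $f_{a,b}$ agrees on $C$ with
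\[
f=\log(\psi(\cdot,b)\vee\eta)-\log(\psi(\cdot,a)\vee\eta).
\]
The processes $\e^{-t}\psi(X_t,a)$ and $\e^{-t}\psi(X_t,b)$ are right-continuous
supermartingales, and $u\mapsto\log(u\vee\eta)$ is a difference of convex functions. So
$Y=f(X)$ is a semimartingale. By assumption $Y^c=0$, so $\Gamma(Y)$ is null. Theorem
\ref{thm:image}(i) shows that $f(C)$ is null, and \eqref{eq:bilip} gives $\cH^1(C)=0$.
Thus $\cH^1(\Sigma)=0$. The last assertion follows from Theorem \ref{thm:rect}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:levy}]
Take $\mu$ equivalent to Lebesgue measure. We have $\psi(z,x)=u_1(x-z)/u_1(0)$ with $u_1$
continuous \cite[Section II.5]{Bertoin}, so all points satisfy {\bf (A0)} and {\bf (A1)}.
By translation invariance, they all satisfy {\bf (A2)} as well, and $N$ is constant. By
\eqref{eq:occ}, the set $\Gamma(X)$ is null exactly when there is no Gaussian part. Theorem
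\ref{thm:line} now gives the value of $N$.

Suppose that $X$ is symmetric and $N(0)=1$. The disjoint germ events $A^0_+$ and $A^0_-$
have the same measure, so both are null. This is the assertion on sign changes.
\end{proof}

\subsection{Remark on the exceptional sets}

The countable set in Theorem \ref{thm:two} may be dense. For Brownian motion on the
continuum random tree \cite{Krebs}, an excursion from $x$ stays in one component of the
complement of $x$, and every component is entered. Hence $N(x)\ge3$ at every branch point
in $\cR$.

The null sets in Theorems \ref{thm:image} and \ref{thm:line} and in Corollary
\ref{cor:nomart} reflect a real phenomenon: a process without Gaussian part can have two
directions at uncountably many points. Let $K\subset\bR$ be a periodic perfect set of
Lebesgue measure zero. Time-change a Brownian motion by a periodic atomless Radon measure
with support $K$. The result is a semimartingale with values in $K$, whose continuous
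martingale part vanishes by \eqref{eq:occ}. It never jumps over a point of $K$. So at each
two-sided limit point of $K$ the excursions keep a constant sign, and both signs occur.

\begin{thebibliography}{99}

\bibitem{AGPP}
R.~J. Aliaga, C.~Gartland, C.~Petitjean and A.~Proch\'azka.
Purely 1-unrectifiable metric spaces and locally flat Lipschitz functions.
{\em Trans. Amer. Math. Soc.} 375, 2022. arXiv:2103.09370.

\bibitem{AMTV}
J.~Azzam, M.~Mourgoglou, X.~Tolsa and A.~Volberg.
On a two-phase problem for harmonic measure in general domains.
{\em Amer. J. Math.} 141, 2019.

\bibitem{BEKSY}
M.~T. Barlow, M.~\'Emery, F.~B. Knight, S.~Song and M.~Yor.
Autour d'un th\'eor\`eme de Tsirelson sur des filtrations browniennes et non browniennes.
{\em S\'eminaire de Probabilit\'es XXXII}, Springer, 1998.

\bibitem{BvE}
N.~Berestycki and D.~van Engelenburg.
Harnack inequality and one-endedness of UST on reversible random graphs.
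arXiv:2110.05100.

\bibitem{Bertoin}
J.~Bertoin. {\em L\'evy Processes}. Cambridge University Press, 1996.

\bibitem{BB}
S.~Blach\`ere and S.~Brofferio.
Internal diffusion limited aggregation on discrete groups having exponential growth.
{\em Probab. Theory Related Fields} 137, 2007.

\bibitem{Blu}
R.~M. Blumenthal. {\em Excursions of Markov Processes}. Birkh\"auser, 1992.

\bibitem{vEH}
D.~van Engelenburg and T.~Hutchcroft.
The number of ends in the uniform spanning tree for recurrent unimodular random graphs.
arXiv:2301.03875.

\bibitem{FOT}
M.~Fukushima, Y.~Oshima and M.~Takeda.
{\em Dirichlet Forms and Symmetric Markov Processes}, 2nd ed. de Gruyter, 2011.

\bibitem{IW}
N.~Ikeda and S.~Watanabe.
The local structure of a class of diffusions and related problems.
{\em Lecture Notes in Math.} 330, Springer, 1973.

\bibitem{Ito}
K.~It\^o. Poisson point processes attached to Markov processes.
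{\em Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, Vol. III, 1972.

\bibitem{JS}
J.~Jacod and A.~N. Shiryaev.
{\em Limit Theorems for Stochastic Processes}, 2nd ed. Springer, 2003.

\bibitem{Krebs}
W.~B. Krebs. Brownian motion on the continuum tree.
{\em Probab. Theory Related Fields} 101, 1995.

\bibitem{Millar}
P.~W. Millar. Sample functions at a last exit time.
{\em Z. Wahrsch. Verw. Gebiete} 34, 91--111, 1976.

\bibitem{Moore}
R.~L. Moore. Concerning triods in the plane and the junction points of plane continua.
{\em Proc. Nat. Acad. Sci. USA} 14, 1928.

\bibitem{Panti}
H.~Pant\'{\i}. On L\'evy processes conditioned to avoid zero.
{\em ALEA} 14, 2017. arXiv:1304.3191.

\bibitem{Protter}
P.~E. Protter. {\em Stochastic Integration and Differential Equations}, 2nd ed.
Springer, 2005.

\bibitem{Takeda}
S.~Takeda. Sample path behaviors of L\'evy processes conditioned to avoid zero.
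arXiv:2211.12863.

\bibitem{Tsi}
B.~Tsirelson. Triple points: from non-Brownian filtrations to harmonic measures.
{\em Geom. Funct. Anal.} 7, 1997.

\bibitem{Walsh}
J.~B. Walsh. A diffusion with a discontinuous local time.
{\em Ast\'erisque} 52--53, 1978.

\bibitem{Y}
K.~Yano. Excursions away from a regular point for one-dimensional symmetric L\'evy
processes without Gaussian part. {\em Potential Anal.} 32, 2010. arXiv:0805.3881.

\end{thebibliography}

\end{document}
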